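# The cyclic Deligne conjecture beyond the Calabi–Yau condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann proved that the framed little discs operad acts on the Hochschild cochains of a symmetric Frobenius algebra. Brav and Rozenblyum extended this to Calabi–Yau categories. We show that, under mild hypotheses, it suffices that some power of the dualizing bimodule, of exponent invertible in the ground field, be given by a shift and a diagonalizable automorphism. This covers twisted and fractional Calabi–Yau algebras. We also show that neither the invertibility of the exponent nor the diagonalizability can be dropped.

## 1. Introduction

Let $A$ be a dg algebra over a field $k$. Its Hochschild cochain complex $C^*(A)$ is an $E_2$-algebra. We say that $A$ *satisfies the cyclic Deligne conjecture* if this structure extends, up to equivalence, to a framed $E_2$-structure. In that case $HH^*(A)$ is a Batalin–Vilkovisky (BV) algebra whose bracket is Gerstenhaber's.

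Recall that $A$ is *proper* if $\dim H^*(A)<\infty$, and *smooth* if it is a perfect module over $A^e=A\otimes A^{op}$. Its *dualizing bimodule* is
$$\Omega=A^*=\operatorname{Hom}_k(A,k)\quad(A\text{ proper}),\qquad \Omega=A^!=\operatorname{RHom}_{A^e}(A,A^e)\quad(A\text{ smooth}).$$
If $A$ is both smooth and proper, these bimodules are mutually inverse and either may be used. For an automorphism $\sigma$ of $A$ and a bimodule $X$, let ${}_\sigma X$ be $X$ with left action $a\cdot x=\sigma(a)x$.

### Previous results

*On cochains.* Kaufmann [Kau] proved the conjecture for symmetric Frobenius algebras; see also [TZ, BB]. Costello [Co], Kontsevich–Soibelman [KS] and Ward [Wa] treated cyclic $A_\infty$-algebras. The most general result I know is due to Brav and Rozenblyum [BR]. It covers smooth and proper Calabi–Yau categories and has a relative version for functors. For $C^*(A)$, these theorems all require $\Omega\cong A[m]$.

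*On cohomology.* BV structures are known more generally. Kowalzig and Krähmer [KK] constructed them for twisted Calabi–Yau algebras with diagonalizable twist. Lambre–Zhou–Zimmermann [LZZ] and Volkov [Vo] did so for Frobenius algebras with semisimple Nakayama automorphism. Whether semisimplicity is needed was asked in [LZZ]. It is not needed for self-injective Nakayama algebras [BIKLZ]. A reported counterexample in general [HL] is discussed in Remark 6.2.

### New results

**Theorem A.** *Let $k$ be algebraically closed and let $A$ be smooth or proper. Suppose that, in the derived category of bimodules,*
$$\Omega^{\otimes r}\cong{}_\sigma A[m],\tag{$*$}$$
*where $r\ge1$ is nonzero in $k$, and $\sigma$ is a diagonalizable automorphism whose eigenvalues generate a finitely generated group. If $HH^i(A)=0$ for all odd $i<0$, then $A$ satisfies the cyclic Deligne conjecture.*

The vanishing hypothesis holds for all ordinary algebras and all varieties. The condition on eigenvalues holds whenever $A$ is finitely generated or $\sigma=\mathrm{id}$. The Calabi–Yau case is $r=1$, $\sigma=\mathrm{id}$. For $r>1$, I know of no earlier general theorem even for the BV structure on cohomology.

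For $r=1$ fewer hypotheses are needed. In §3 we construct a circle action on the twisted Hochschild chain complex, which is the usual one if $\sigma=\mathrm{id}$.

**Theorem B.** *Let $k$ be any field, $A$ any dg algebra, and $\sigma$ a diagonalizable automorphism. Let $M$ be $C_*(A,{}_\sigma A)$ or its linear dual. Suppose that $H^*(M)$ is a free $HH^*(A)$-module on one homogeneous class $\xi$, and that $\xi$ lifts to $H^*(M^{hS^1})$. Then $A$ satisfies the cyclic Deligne conjecture.*

*A free generator $\xi$ exists if $A$ is smooth or proper and $\Omega\cong{}_\sigma A[m]$. It lifts if $HH^i(A)=0$ for all odd $i<0$.*

For $\sigma=\mathrm{id}$ this is the absolute Brav–Rozenblyum theorem for dg algebras. For general $\sigma$ it gives a chain-level version of [KK].

**Theorem C.** *Let $k$ be algebraically closed of characteristic $0$. Let $A$ be smooth, proper and fractional Calabi–Yau, that is, $(A^*)^{\otimes r}\cong A[m]$ for some $r\ge1$ and $m$. Then $A$ satisfies the cyclic Deligne conjecture, with no vanishing hypothesis. Moreover, the dg Lie algebra $C^*(A)[1]$ is quasi-isomorphic to an abelian one.*

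This applies, for example, to Kuznetsov components of smooth Fano hypersurfaces [Ku]. The last assertion extends the noncommutative Bogomolov–Tian–Todorov theorem [Iw] to the fractional case.

Finally, we determine how far the symmetry assumption in Kaufmann's theorem can be relaxed in terms of the minimal polynomial of the Nakayama automorphism. His theorem is the case $f=t-1$ below.

**Theorem D.** *Let $k$ be any field, and let $f\in k[t]$ be the minimal polynomial of the Nakayama automorphism of some nonzero Frobenius algebra. The following are equivalent.*

1. *The polynomial $f$ has no repeated root in $\bar k$.*
2. *For every Frobenius algebra $A$ whose Nakayama automorphism has minimal polynomial $f$, a chain model of the framed little discs operad acts on a quasi-isomorphic subcomplex of $C^*(A)$, extending the cup product and braces.*
3. *For every such $A$, the Gerstenhaber algebra $HH^*(A)$ admits a BV operator.*

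*Moreover, over every field there is an $8$-dimensional Frobenius algebra whose Nakayama automorphism satisfies $(\nu-1)^2=0$ and whose Hochschild cohomology admits no BV operator.*

The last example shows that diagonalizability cannot be dropped from Theorem A in any characteristic. In characteristic $p$ it satisfies $\Omega^{\otimes p}\cong A$. So Theorem A fails for every $r$ that is zero in $k$, even with $\sigma=\mathrm{id}$.

## 2. Conventions and quoted results

Tensor products and Homs of bimodules are derived, and categories of modules are derived $\infty$-categories. We use three facts.

**(R1)** [BR, §2.1], following Lurie. For a presentable $k$-linear monoidal category $\mathcal E$, the complex $R=\operatorname{End}(1_{\mathcal E})$ is an $E_2$-algebra, functorially in $\mathcal E$. There is a canonical monoidal functor $\operatorname{Mod}_R\to\mathcal E$.

Taking $\mathcal E$ to be $A$-bimodules gives the $E_2$-algebra $C^*(A)$, which is therefore Morita invariant. For the comparison with Gerstenhaber's bracket see [Sc, Fa].

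**(R2)** [HSS, Theorem 2.14], [BR, §2.3]. The assignment $C_*(\mathcal D)=\operatorname{Tr}(\mathrm{id}_{\mathcal D})$ is a symmetric monoidal functor to complexes with circle action. Its source consists of dualizable $k$-linear categories and functors with continuous right adjoint.

Hence, if $\operatorname{Mod}_R$ acts on a compactly generated category $\mathcal D$, then $C_*(\mathcal D)$ is a circle-equivariant module over the algebra $C_*(R)$. Through $R\to C_*(R)$, a class $z\in H^*(R)$ acts by cap product, that is, by applying $\operatorname{Tr}$ to the induced map $\mathrm{id}_{\mathcal D}\to\mathrm{id}_{\mathcal D}[|z|]$. All of this is natural in $\mathcal D$.

**(R3)** (Recognition theorem, [BR, §3], stated as the third theorem of its introduction.) Let $R$ be an $E_2$-algebra, $M$ a circle-equivariant $C_*(R)$-module, and $\xi$ a point of $M^{hS^1}$. If $R\to C_*(R)\xrightarrow{\cdot\xi}M$ is an equivalence, then the $E_2$-structure of $R$ extends to a framed $E_2$-structure.

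Statement (R3) also holds for right modules. Indeed, $C_*(R)^{op}=C_*(R^{rev})$, where $R^{rev}$ is the pullback of $R$ along a reflection of the little discs operad. That reflection extends to the framed operad.

We let $z\in HH^*(A)$ act on $HH_*(A,X)$ through the map $\mathrm{id}_X\otimes z$ on $X=X\otimes_AA$.

**Lemma 2.1.**

(a) *For $z\in HH^0(A)$, the endomorphisms $\mathrm{id}_X\otimes z$ and $z\otimes\mathrm{id}_X$ of $X$ induce the same map on $HH_*(A,X)$.*

(b) *If $A$ is smooth, then $HH_*(A,A^!)$ is free of rank one over $HH^*(A)$. If $A$ is proper, then $HH_*(A,A^*)^*$ is free of rank one. In both cases $HH_*(A,\Omega)$ is a faithful module.*

*Proof.* (a) There is a natural equivalence
$$C_*(A,Y\otimes_AX\otimes_AY')\simeq X\otimes_{A^e}(Y'\otimes_AY).$$
Take $Y=Y'=A$, and use that $z\otimes1=1\otimes z$ on $A\otimes_AA$.

(b) In the two cases respectively, we have, naturally in $Y$,
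$$C_*(A,A^!\otimes_AY)\simeq A^!\otimes_{A^e}Y\simeq\operatorname{RHom}_{A^e}(A,Y),$$
$$C_*(A,A^*\otimes_AY)^*\simeq\operatorname{RHom}_{A^e}(Y,A^{**})\simeq\operatorname{RHom}_{A^e}(Y,A).$$
Take $Y=A$. ∎

## 3. Proof of Theorem B

Let $\Lambda\subset k^\times$ be the group generated by the eigenvalues of $\sigma$. The eigenspaces give a grading $A=\bigoplus_{\lambda\in\Lambda}A_\lambda$. We call $\lambda$ the *weight*, and write weights multiplicatively. Below, "graded" refers to weights, and $\langle\lambda\rangle$ denotes a weight shift.

### 3.1. Reduction to weight 1

Versions of the following lemma appear in [KK, LZZ]; see also [Pe, SA].

**Lemma 3.1.**

(a) *The inclusion of the weight $1$ part of $C_*(A,{}_\sigma A)$ is a quasi-isomorphism.*

(b) *There is a decomposition of complexes $C^*(A)=C^*(A)^\sigma\oplus C'$ such that $\sigma-1$ is invertible on $C'$.*

(c) *If $HH_*(A,{}_\sigma A)$ is a faithful $HH^*(A)$-module, then $C^*(A)^\sigma\to C^*(A)$ is a quasi-isomorphism.*

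*Proof.* (a) The operator $a_0\otimes\dots\otimes a_n\mapsto\pm\sigma(a_n)\otimes a_0\otimes\dots\otimes a_{n-1}$ makes the twisted chains a paracyclic object. Its $(n+1)$-st power is $\sigma^{\otimes(n+1)}$. The associated Connes operator therefore satisfies $bB+Bb=1-\sigma$ [GJ]. So the summand of weight $\lambda\ne1$ is contractible.

(b) On homogeneous inputs of total weight $\lambda$, the value of a cochain $g$ is a finite sum of components $g^{(\alpha)}$ of weights $\alpha\lambda$. We have $\sigma g=\sum_\alpha\alpha g^{(\alpha)}$. Let $C'=\{g:g^{(1)}=0\}$. The inverse of $\sigma-1$ on $C'$ is $g\mapsto\sum_{\alpha\neq1}(\alpha-1)^{-1}g^{(\alpha)}$.

(c) By transport of structure, $\sigma(z\cdot c)=\sigma(z)\cdot\sigma(c)$ for $z\in HH^*(A)$ and $c\in HH_*(A,{}_\sigma A)$. By (a), $\sigma$ fixes $c$ and $z\cdot c$. Faithfulness gives $\sigma(z)=z$. Thus $\sigma-1$ is both zero and invertible on $H^*(C')$, so $C'$ is acyclic. ∎

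Let $\mathcal V$, $\mathcal D$ and $\mathcal E$ be the categories of graded complexes, graded $A$-modules and graded $A$-bimodules. Then $\mathcal E$ is the category of continuous $\mathcal V$-linear endofunctors of $\mathcal D$. Put
$$R=\operatorname{End}_{\mathcal E}(A).$$
Forgetting the grading is monoidal, so (R1) gives an $E_2$-map $R\to C^*(A)$. The bar resolution identifies it with the inclusion of $C^*(A)^\sigma$. Under the hypothesis of Theorem B it is an equivalence, by Lemma 3.1(c).

### 3.2. An equivariant module

The next proposition recovers twisted chains from the untwisted chains of $\mathcal D$.

**Proposition 3.2.** *The complex $C_*(A,{}_\sigma A)$ is equivalent to a circle-equivariant $C_*(R)$-module on whose cohomology $H^*(R)$ acts as in §2.*

*Proof.* The category $\operatorname{Mod}_R$ acts on $\mathcal D$ through $\mathcal E$, and hence commutes with the action of $\mathcal V$. So the weight shifts define an action of $\Lambda$ on $\mathcal D$ by $\operatorname{Mod}_R$-linear equivalences. By (R2), $\Lambda$ acts on $C_*(\mathcal D)$ in the category of circle-equivariant $C_*(R)$-modules.

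Let $k_\chi$ be the one-dimensional $k[\Lambda]$-module on which $\lambda\in\Lambda\subset k^\times$ acts by the scalar $\lambda$. For $X\in\mathcal E$, viewed as an endofunctor of $\mathcal D$, put
$$\Phi(X)=k_\chi\otimes^L_{k[\Lambda]}\operatorname{Tr}(X).$$
Colimits of equivariant modules are computed on underlying complexes. Therefore $\Phi(A)$ is a circle-equivariant $C_*(R)$-module. By the naturality in (R2), a class $z\in H^*(R)$ acts on it as $\Phi(z)$.

It remains to compute $\Phi$. The category $\mathcal D$ is the module category of the covering dg category $\tilde A$, with objects $\Lambda$ and $\operatorname{Hom}(\mu,\lambda)=A_{\lambda/\mu}$. A graded bimodule $X$ gives an $\tilde A$-bimodule $\tilde X$ in the same way. The group $\Lambda$ acts strictly on both by translating objects, and $\operatorname{Tr}(X)$ is the Hochschild complex $C_*(\tilde A,\tilde X)$.

This complex is spanned by symbols
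$$(\lambda;\ x\otimes a_1\otimes\dots\otimes a_n),$$
where the factors are homogeneous of total weight $1$, and $\lambda$ is the target of $x$ and the source of $a_n$. The internal differential and all faces except the last leave $\lambda$ unchanged. If $a_n$ has weight $\alpha$, the last face is
$$\pm(\alpha\lambda;\ a_nx\otimes a_1\otimes\dots\otimes a_{n-1}).$$
Since $\alpha a_n=\sigma(a_n)$, the rule $(\lambda;c)\mapsto\lambda c$ is a chain map to $C_*(A,{}_\sigma X)$. It identifies the ordinary tensor product $k_\chi\otimes_{k[\Lambda]}C_*(\tilde A,\tilde X)$ with the weight $1$ part of $C_*(A,{}_\sigma X)$.

The filtration of $C_*(\tilde A,\tilde X)$ by $n$ has subquotients of the form $k[\Lambda]\otimes_k(\text{complex})$. So the ordinary tensor product computes the derived one. We obtain a map
$$\Phi(X)\to C_*(A,{}_\sigma A\otimes_AX),$$
natural in $X$. For $X=A$ it is an equivalence by Lemma 3.1(a), and naturality makes it $H^*(R)$-linear on cohomology. ∎

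This defines the circle action in Theorem B.

### 3.3. End of the proof

By Proposition 3.2, $M$ is a circle-equivariant $C_*(R)$-module; it is a right module in the dual case. Shift $M$ so that $\xi$ has degree $0$. On cohomology, the map $R\to M$ in (R3) is $z\mapsto z\cdot\xi$, which is bijective by hypothesis. So $R\simeq C^*(A)$ is a framed $E_2$-algebra.

If $\Omega\cong{}_\sigma A[m]$, Lemma 2.1(b) supplies $\xi$. The obstructions to extending $\xi$ to a homotopy fixed point lie in
$$H^{2j}\bigl(\mathbb{CP}^\infty;\pi_{2j-1}M\bigr)\cong HH^{1-2j}(A),\qquad j\ge1.$$
These groups vanish under the last hypothesis of the theorem. ∎

## 4. Proof of Theorem A

Theorem A follows from Theorem B and the next proposition, which needs no vanishing hypothesis.

**Proposition 4.1.** *Let $k$ be algebraically closed, and let $A$ be smooth (respectively proper) and satisfy $(*)$, with $r$ and $\sigma$ as in Theorem A. Then there are a smooth (respectively proper) dg algebra $A'$, a diagonalizable automorphism $\theta$ of $A'$, and an integer $d$, such that*
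$$\Omega_{A'}\cong{}_\theta A'[d],\qquad C^*(A')\simeq C^*(A)\ \text{ as $E_2$-algebras}.$$
*If $\sigma=\mathrm{id}$, then $\theta$ can be taken of finite order.*

*Proof.*

**Step 1: we may assume that $r$ divides $m$.** Assume $r\ge2$. If $r$ is even, then $2\ne0$ in $k$, and we replace $(r,m,\sigma)$ by $(2r,2m,\sigma^2)$. So we may assume that $r$ is odd or $m$ is even.

Let $Q$ be the path algebra of a Dynkin quiver of type $A_{r-1}$. It is smooth and proper, and $HH^*(Q)=k$. By [MY], there is a bimodule isomorphism
$$(Q^*)^{\otimes r}\cong Q[r-2].$$
The monoidal functor $X\mapsto X\otimes_kQ$ induces an $E_2$-map $C^*(A)\to C^*(A\otimes Q)$. This map is an equivalence, because smoothness of $Q$ gives
$$\operatorname{RHom}_{Q^e}(Q,A\otimes Q)\simeq A\otimes C^*(Q)\simeq A.$$

Since $\Omega_{A\otimes Q}\cong\Omega_A\otimes_k\Omega_Q$, the algebra $A\otimes Q$ satisfies $(*)$ with the same $r$, with $\sigma\otimes\mathrm{id}$, and with $m$ changed by $\pm(r-2)$. As $m$ is a multiple of $2$ modulo $r$, finitely many repetitions give $m=rd$.

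**Step 2: we may assume that $(*)$ holds for graded bimodules.** Use the grading of §3. If $\sigma=\mathrm{id}$, then $\Lambda$ is trivial and there is nothing to prove.

First we show that every element of $Z=HH^0(A)$ has weight $1$. The bimodule $\Omega$ is invertible by $(*)$. So for $z\in Z$ there is $z'\in Z$ with $z\otimes\mathrm{id}_\Omega=\mathrm{id}_\Omega\otimes z'$. Lemma 2.1 gives $z'=z$. Thus the left and right actions of $Z$ agree on $\Omega$, hence on $\Omega^{\otimes r}$, and hence on ${}_\sigma A$. The last statement says that $\sigma$ acts trivially on $Z$. By Lemma 3.1(b), $Z=\operatorname{Hom}_{\mathcal E}(A,A)$. Here and below $\operatorname{Hom}=H^0\operatorname{RHom}$.

For a graded bimodule $Y$, the right adjoint of the forgetful functor gives
$$\operatorname{RHom}_{A^e}(A,Y)\simeq\operatorname{RHom}_{\mathcal E}\Bigl(A,\bigoplus_\lambda Y\langle\lambda^{-1}\rangle\Bigr).\tag{4.1}$$

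If $A$ is smooth, then $\operatorname{RHom}_{\mathcal E}(A,-)$ is a retract of a functor preserving sums. So $A$ is compact in $\mathcal E$, and the sum in (4.1) can be pulled out. Applied to $Y=A^e$, this grades $A^!$.

If $A$ is proper, the graded dual $\bigoplus_\lambda(A_\lambda)^*$ is a graded model of $A^*$. When $Y$ has finite-dimensional cohomology, the sum in (4.1) is also a product, and can be pulled out as such.

Now take $Y={}_{\sigma^{-1}}(\Omega^{\otimes r})[-m]$. By $(*)$ there is an ungraded isomorphism $\phi:A\to Y$. By the preceding discussion, the free module $Z\phi=\operatorname{Hom}_{A^e}(A,Y)$ is the sum (smooth case) or product (proper case) of the $Z$-modules
$$P_\lambda=\operatorname{Hom}_{\mathcal E}(A\langle\lambda\rangle,Y).$$
The projections onto the $P_\lambda$ are given by orthogonal idempotents $e_\lambda\in Z$. Only finitely many are nonzero. This is clear for a sum. In the proper case it holds because each nonzero $e_\lambda$ cuts out a nonzero summand of $H^*(A)$.

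Therefore $\sum e_\lambda=1$, and $e_\lambda\phi$ is a graded isomorphism $Ae_\lambda\langle\lambda\rangle\cong Ye_\lambda$. For each $\lambda$ with $e_\lambda\ne0$, choose an $r$-th root in $k^\times$ and adjoin it to $\Lambda$. The group $\Lambda$ stays finitely generated. Regrade $\Omega$ as
$$\bigoplus_\lambda\Omega e_\lambda\langle\lambda^{-1/r}\rangle .$$
Since each $e_\lambda$ acts in the same way on both sides of $\Omega$, we now have $\Omega^{\otimes r}\cong{}_\sigma A[rd]$ as graded bimodules. From here on, $\mathcal V,\mathcal D,\mathcal E$ refer to the enlarged $\Lambda$.

**Step 3: a factor of finite order.** Let $\ell$ be the order of the torsion subgroup of $\Lambda$. This is a finite subgroup of $k^\times$, so $\ell\ne0$ in $k$. Put $n=r\ell$.

The character $\lambda\mapsto\lambda^\ell$ factors through the free abelian group $\Lambda/\Lambda_{tors}$. It therefore has an $n$-th root $\rho:\Lambda\to k^\times$. Let $\rho$ act on every graded object by the scalar $\rho(\lambda)$ in weight $\lambda$. Then $\rho^n=\sigma^\ell$ on $A$.

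For graded algebras $A_1,A_2$ and a graded $A_1$-$A_2$-bimodule $X$, the map $\rho^{-1}:X\to X$ gives an isomorphism
$${}_\rho A_1\otimes_{A_1}X\cong X\otimes_{A_2}{}_\rho A_2.\tag{4.2}$$
Consequently the graded bimodule
$$F=\Omega[-d]\otimes_A{}_{\rho^{-1}}A$$
satisfies $F^{\otimes n}\cong A$.

**Step 4: a coherent group action.** Let $G$ be the $\infty$-group of $\mathcal V$-linear autoequivalences of $\mathcal D$. The bimodule $F$ defines a homomorphism $\mathbb Z/n\to\pi_1BG$. Put $\Gamma=\mathbb Z/n^2$. We claim that the composite $\Gamma\to\mathbb Z/n\to\pi_1BG$ is induced by a map $B\Gamma\to BG$.

Lift through the Postnikov tower of $BG$, and write $U=\pi_2BG$. The first obstruction is inflated from $H^3(\mathbb Z/n,U)$. By periodicity, every class in this group is $c\cup u$, where $c$ generates $H^2(\mathbb Z/n,\mathbb Z)$ and $u\in H^1(\mathbb Z/n,U)$. The inflation of $c$ to $H^2(\Gamma,\mathbb Z)=\operatorname{Hom}(\Gamma,\mathbb Q/\mathbb Z)$ is divisible by $n$, and $nu=0$. So this obstruction vanishes.

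For $j\ge3$, the group $\pi_jBG=\operatorname{Hom}_{\mathcal E}(A,A[2-j])$ is a $k$-vector space. Since $|\Gamma|\ne0$ in $k$, the remaining obstruction groups $H^{j+1}(\Gamma,\pi_jBG)$ vanish. Thus $\Gamma$ acts coherently and $\mathcal V$-linearly on $\mathcal D$, with a generator acting by $F$.

**Step 5: strictification.** The induced object $P=\bigoplus_{\gamma\in\Gamma}\gamma(A)$ is a homotopy fixed point of $\mathcal D$. It is compact, and its weight shifts generate $\mathcal D$. Let $A'$ be its graded endomorphism algebra.

Sending an algebra in $\mathcal V$ to its $\mathcal V$-linear module category, pointed by the free module, is fully faithful [Lu, Theorem 4.8.5.11]. By Morita theory, $(\mathcal D,P)$ is the image of $A'$. So $\Gamma$ acts coherently on $A'$, compatibly with the equivalence between $\mathcal D$ and graded $A'$-modules.

Algebras in $\mathcal V$ are modelled by the combinatorial model category of graded dg algebras [Lu, Theorem 4.1.8.4]. Coherent diagrams in a combinatorial model category are equivalent to strict ones [Lu, Proposition 1.3.4.25]. We may therefore take $A'$ to be a graded dg algebra with a strict, weight-preserving action of $\Gamma$.

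The Morita equivalence carries $F$ to ${}_\tau A'$, where $\tau$ is the action of a generator of $\Gamma$. By (4.2), it carries ${}_\rho A$ to ${}_\rho A'$. Now forget the gradings. Morita equivalences preserve smoothness, properness, dualizing bimodules and the $E_2$-algebra of cochains. Hence
$$\Omega_{A'}\cong{}_\theta A'[d],\qquad\theta=\tau\rho .$$
The automorphism $\tau$ is diagonalizable, since $\tau^{n^2}=1$ and $n\ne0$ in $k$. It commutes with $\rho$, so $\theta$ is diagonalizable. If $\sigma=\mathrm{id}$, then $\Lambda$ is trivial and $\theta=\tau$ has finite order. ∎

## 5. Proof of Theorem C

We use two theorems about a smooth and proper dg algebra in characteristic $0$.

* The Hodge-to-de Rham spectral sequence degenerates; equivalently, the circle action on Hochschild chains is trivializable [Kal].
* If the dualizing bimodule is a shift of the diagonal bimodule, then the Hochschild dg Lie algebra is quasi-isomorphic to an abelian one [Iw, Theorem 1.3].

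We apply them to a finite Calabi–Yau cover; compare [Pe, §6].

Take $(A',\theta)$ from Proposition 4.1. By construction $A'$ is smooth and proper, and $\theta$ has finite order. Grade $A'$ by the finite group $\Lambda$ generated by the eigenvalues of $\theta$. The covering category $\tilde A'$ has finitely many objects, so it may be regarded as a dg algebra, and it is proper.

It is also smooth. Indeed, $A'$ is compact as a graded bimodule by (4.1), and $X\mapsto\tilde X$ sends free graded bimodules of rank one to finite sums of representable bimodules.

Since $\Lambda$ is finite, the module constructed in Proposition 3.2 is a circle-equivariant direct summand of $C_*(\tilde A')$. By [Kal], every cohomology class of this module or of its dual lifts to homotopy fixed points. Theorem B now proves the first assertion.

For the second, the isomorphism ${}_\theta A'[d]\cong(A')^*$ is an element of $HH_*(A',{}_\theta A')^*$. By Lemma 3.1(a), it is an isomorphism of graded bimodules. On $\tilde A'$ the automorphism $\theta$ is inner, since $\theta(a)=\lambda a\mu^{-1}$ for $a\in\operatorname{Hom}(\mu,\lambda)$. Hence $(\tilde A')^*\cong\tilde A'[d]$, and [Iw] applies to $\tilde A'$.

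The inclusion
$$C^*(A')^\theta[1]=C^*(\tilde A')^\Lambda[1]\subset C^*(\tilde A')[1]$$
is a map of dg Lie algebras, and it is injective on cohomology by averaging. Compose it with an $L_\infty$-quasi-isomorphism to the abelian Lie algebra $HH^*(\tilde A')[1]$, and then with a linear projection onto the image of cohomology. The result is an $L_\infty$-quasi-isomorphism from $C^*(A')^\theta[1]$ to an abelian Lie algebra.

Finally, $C^*(A')^\theta[1]$ and $C^*(A)[1]$ are quasi-isomorphic as dg Lie algebras. The inclusion in Lemma 3.1(c) is a dg Lie map. Morita equivalences preserve the Hochschild dg Lie algebra [Ke]. The equivalence in Step 1 is inverse to restriction to one vertex of $Q$, which is a dg Lie map when $A\otimes Q$ is viewed as a dg category. ∎

## 6. Proof of Theorem D

A Frobenius algebra is a finite-dimensional algebra with a nondegenerate bilinear form satisfying $\langle ab,c\rangle=\langle a,bc\rangle$. Its Nakayama automorphism is defined by $\langle a,b\rangle=\langle b,\nu a\rangle$. It preserves the form, and $A^*\cong{}_{\nu^{-1}}A$.

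The implication (2)⇒(3) follows by taking cohomology.

### 6.1. (1) implies (2)

Following Volkov's treatment of cohomology [Vo], consider the invariant cochains
$$\mathcal O(n)=\operatorname{Hom}(A^{\otimes n},A)^\nu.$$
They form a suboperad of the nonsymmetric endomorphism operad of $A$, containing the unit and the multiplication. Define $T:\mathcal O(n)\to\mathcal O(n)$ by
$$\langle Tg(a_1,\dots,a_n),a_{n+1}\rangle=\langle a_1,g(a_2,\dots,a_{n+1})\rangle .$$
The right side equals $\langle g(a_2,\dots,a_{n+1}),\nu a_1\rangle$. Since $g$ and the form are $\nu$-invariant, $T^{n+1}=1$. Also, $T$ fixes the unit, the identity and the multiplication.

For $g\in\mathcal O(p)$ and $h\in\mathcal O(q)$, substitution in the definition gives
$$T(g\circ_ih)=Tg\circ_{i+1}h\quad(i<p),\qquad T(g\circ_ph)=Th\circ_1Tg\quad(q\ge1).$$
For $q=0$ it gives $T(g\circ_ph)=T^2g\circ_1h$, using $\langle a,h\rangle=\langle h,a\rangle$ for invariant $h$. Thus $\mathcal O$ is a multiplicative cyclic operad.

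By [BB, Proposition 4.4 and Theorem 4.10], a chain model of the framed little discs operad acts on the normalized cochains of any multiplicative cyclic operad, extending the cup product and braces.

If $f$ has no repeated root, then $\nu$ is diagonalizable over $\bar k$. Cochains and their invariants commute with extension of scalars. Lemmas 2.1(b) and 3.1(c), applied over $\bar k$, show that the invariant cochains compute $HH^*(A)$. This proves (2).

### 6.2. (3) implies (1)

Let $W$ be a finite-dimensional vector space and $N\in GL(W)$. Define an algebra
$$A_N=k1\oplus W\oplus W^*\oplus k\omega$$
by
$$w\cdot\varphi=\varphi(w)\,\omega,\qquad\varphi\cdot w=\varphi(Nw)\,\omega\qquad(w\in W,\ \varphi\in W^*).$$
All other products among $W$, $W^*$ and $\omega$ are zero. The coefficient of $\omega$ in $ab$ is a Frobenius form. Its Nakayama automorphism fixes $1$ and $\omega$, and satisfies
$$\nu(w)=N^{-1}w,\qquad\nu(\varphi)=\varphi\circ N.\tag{6.1}$$

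**Lemma 6.1.** *Suppose that $x,y,s\in\operatorname{End}(W)$ satisfy*
$$[x,N]=[y,N]=0,\qquad[x,y]=[s,N],\qquad[x,y]\notin kx+ky.$$
*Then $HH^*(A_N)$ admits no BV operator.*

*Proof.* Define $D_x$ by $D_xw=xw$, $D_x\varphi=-\varphi\circ x$ and $D_x1=D_x\omega=0$. It is a derivation because $x$ commutes with $N$. Define $D_y$ likewise. Their Gerstenhaber bracket is $[D_x,D_y]=D_{[x,y]}$.

The cup product $(a,b)\mapsto D_x(a)D_y(b)$ vanishes on all pairs of summands of $A_N$, except for
$$(w,\varphi)\mapsto-\varphi(yxw)\,\omega,\qquad(\varphi,w)\mapsto-\varphi(Nxyw)\,\omega .$$

Put $u=Ns$ and $u'=-yx-Ns$. Define a $1$-cochain $h$ by $h(w)=uw$, $h(\varphi)=\varphi\circ u'$ and $h(1)=h(\omega)=0$. Its coboundary $\delta h(a,b)=ah(b)-h(ab)+h(a)b$ vanishes on all pairs of summands, except for
$$(w,\varphi)\mapsto\varphi\bigl((u+u')w\bigr)\,\omega,\qquad(\varphi,w)\mapsto\varphi\bigl((Nu+u'N)w\bigr)\,\omega .$$
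We have $u+u'=-yx$ and
$$Nu+u'N=N[N,s]-Nyx=-N[x,y]-Nyx=-Nxy.$$
Therefore $D_x\cup D_y=\delta h$, and the cup product is zero in $HH^2$.

A BV operator $\Delta$ would satisfy
$$[D_x,D_y]=\pm\Delta(D_x\cup D_y)\pm\Delta(D_x)\cup D_y\pm D_x\cup\Delta(D_y).$$
So $D_{[x,y]}=zD_x+z'D_y+[a,-]$ for some central elements $z,z'$ and some $a\in A_N$. Evaluate on $W$ and reduce modulo $k\omega$. The inner derivation disappears, and $z,z'$ act by their scalar parts. This gives $[x,y]\in kx+ky$, a contradiction. ∎

**The $8$-dimensional example.** Take $W=k^3$ and, in matrix units,
$$N=1+E_{13},\qquad x=E_{12},\qquad y=E_{23},\qquad s=E_{11}.$$
Then $[x,y]=E_{13}=[s,N]$, so Lemma 6.1 applies over every field. By (6.1), $(\nu-1)^2=0$.

**An example for every $f$ with a repeated root.** Let $K=k[t]/(f)$. The discriminant of $f$ vanishes, so the trace form of $K$ is degenerate. Choose $0\ne c\in K$ with $\operatorname{Tr}_{K/k}(cK)=0$.

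Let $W=K^2$ and let $N$ be multiplication by $t$, which is invertible since $f(0)\ne0$. Take $x=cE_{12}$ and $y=E_{21}$ in $M_2(K)$. They commute with $N$, and
$$[x,y]=c(E_{11}-E_{22})\notin kx+ky.$$
With respect to the trace form on $\operatorname{End}_k(W)$, the image of $\operatorname{ad}N$ is the orthogonal complement of its kernel $M_2(K)$. For $z\in M_2(K)$ we have
$$\operatorname{tr}_k([x,y]z)=\operatorname{Tr}_{K/k}\bigl(c(z_{11}-z_{22})\bigr)=0.$$
So $[x,y]=[s,N]$ for some $s$, and Lemma 6.1 applies.

It remains to check the minimal polynomial. Every Nakayama automorphism fixes $1$ and preserves a nondegenerate form. Hence $f(1)=0$, and $f$ equals its reciprocal polynomial up to a scalar. By (6.1), the Nakayama automorphism of $A_N$ has minimal polynomial exactly $f$. Thus (3) fails, which completes the proof of Theorem D. ∎

**Remark 6.2.** Herscovich and Li [HL] report that the Hochschild cohomology of the Fomin–Kirillov algebra on three generators has no BV operator, in characteristic different from $2$ and $3$. This is cited in [BIKLZ] as a negative answer to the question of [LZZ]. However, the graded Nakayama automorphism of that algebra preserves its $\mathbb Z\times S_3$-grading. It therefore rescales the three generators and is diagonalizable. So the report, as quoted, conflicts already with [LZZ, Vo]. I have not examined that computation, and nothing here depends on it.
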